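\documentclass[12pt]{article}
\title{An elementary proof of the local limit theorem\\ for unicellular maps in high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{open}{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Tinf}{T^\infty}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Angel, Chapuy, Curien and Ray
  that uniform one-face maps of linear genus converge locally to a
  geometric Galton--Watson tree conditioned on survival. The argument
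  needs no enumeration formula and no encoding by trees: it rests on
  deleting or contracting one edge at a time, and on Euler's formula.
\end{abstract}

\section{Introduction}

In 2013, Angel, Chapuy, Curien and Ray \cite{ACCR} determined what a large
random unicellular map looks like near its root when the genus is a given
fraction of the number of edges. The purpose of this note is to prove their
theorem from first principles. \medskip

The proof in \cite{ACCR} starts from the bijection of Chapuy, F\'eray and
Fusy \cite{CFF} between unicellular maps and trees decorated by a
permutation. Together with the local central limit theorem, the bijection
gives the asymptotic number of maps and the law of the root degree, and a
surgery then gives the law of the balls. Sublinear genus is handled by a
separate argument. The same bijection underlies the work of Ray \cite{Ray}
on distances, and that of Janson and Louf \cite{JL} on short cycles and
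vertex degrees. The asymptotic number of maps can also be derived from the
Harer--Zagier recurrence \cite{EFLW}.

For triangulations of high genus, Budzinski and Louf \cite{BL} found a way
around asymptotic enumeration (see also \cite{Lions}). They show that any
subsequential limit belongs to a one-parameter family, with a parameter that
may be random. They then identify the parameter using their ``two holes
argument'' and the mean inverse degree of the root, which is given by
Euler's formula. We borrow this plan, including the use of the inverse
degree. It becomes very short here for two reasons. First, we take the
parameter to be a statistic of the finite map, its density of leaves, so that
we can simply condition on it. Second, the only cycles that have to be ruled
out by hand are loops, and this is done by moving one end of the root edge.

A \emph{map} is a finite connected graph, possibly with loops and multiple
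edges, in which the half-edges at each vertex are cyclically ordered. Maps
are rooted at a half-edge and taken up to isomorphism; a rooted map has no
non-trivial automorphism. A \emph{corner} is a gap between consecutive
half-edges at a vertex. We write $\bar e$ for the half-edge opposite to $e$.
The \emph{faces} are the cycles of the permutation that sends $e$ to the
successor of $\bar e$ around its vertex, and a corner belongs to the face of
the half-edge that follows it. The ball $B_r(m)$ is the map induced by $m$ on
the vertices within distance $r$ of the root vertex. Random maps converge in
distribution for the \emph{local topology} when their balls of every fixed
radius do.

A map is {\bf unicellular} if it has a single face. Let $\cU_{g,n}$ be the
set of unicellular maps of genus $g$ with $n$ edges. By Euler's formula,
these are the unicellular maps with $n$ edges and $n+1-2g$ vertices. For
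$2g\le n$, let $U_{g,n}$ be a uniform element of $\cU_{g,n}$.

For $\xi\in(0,1/2]$, let $T_\xi$ be the plane Galton--Watson tree in which a
vertex has $i\ge0$ children with probability $\xi(1-\xi)^i$. Let
$\Tinf_\xi$ be the local limit, as $h\to\infty$, of $T_\xi$ conditioned to
reach height $h$. For $\xi<1/2$ this is just $T_\xi$ conditioned to be
infinite, and for $\xi=1/2$ it is Kesten's tree \cite{Kesten}. A plane tree
is regarded as a map, whose root half-edge points from the ancestor to its
first child.

\begin{thm}[\cite{ACCR}]\label{thm:main}
  Let $g_n/n\to\theta\in[0,1/2)$. Let $\beta\in[0,1)$ be the unique solution
  of
  \begin{equation}\label{eq:beta}
    \frac12\left(\frac1\beta-\beta\right)\log\frac{1+\beta}{1-\beta}
    =1-2\theta,
  \end{equation}
  the left side being read as $1$ at $\beta=0$, and put $\xi=(1-\beta)/2$.
  Then, for the local topology,
  \[
  U_{g_n,n}\xrightarrow[n\to\infty]{(d)}\Tinf_\xi .
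  \]
\end{thm}

The new part of the proof is Section~\ref{sec:degree}, where we find the
joint limit of the density of leaves and the root degree. In
Section~\ref{sec:limit} we pass from the root degree to balls, by a variant
of the surgery of \cite{ACCR}. All values of $\theta$, including
$\theta=0$, are treated together, and no earlier result on random maps or on
their enumeration is used.

\section{Leaves and root degree distribution}\label{sec:degree}

We first recall how to {\bf contract} an edge $\{e,\bar e\}$ that is not a
loop, in a map with at least two edges. Its endpoints, with cyclic orders
$(e,a_1,\dots,a_i)$ and $(\bar e,b_1,\dots,b_j)$, are replaced by one vertex
with cyclic order
\begin{equation}\label{eq:contract}
  (a_1,\dots,a_i,b_1,\dots,b_j).
\end{equation}
One of $i,j$ may be zero. The only effect on the faces is to erase $e$ and
$\bar e$ from them. Hence contraction and its inverse, the splitting of a
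vertex, preserve the number of faces and the genus.

A \emph{leaf} is a vertex of degree one. For a map $m$ with $n$ edges, let
$D(m)$ be the degree of the root vertex and let
\[
\Lambda(m)=\frac{\#\{\text{leaves of }m\}}{2n}\in[0,1].
\]
Observe that a contraction changes $\Lambda$ by $O(1/n)$. With $\xi$ as in
Theorem~\ref{thm:main}, set $\lambda=\xi(1-\xi)$ and
$p_d=\lambda\sum_{i=0}^{d-1}\xi^i(1-\xi)^{d-1-i}$, so that
\begin{equation}\label{eq:p}
  \sum_{d\ge1}p_dz^{d-1}
  =\frac{\lambda}{(1-\xi z)(1-(1-\xi)z)}
  =\frac{\lambda}{1-z+\lambda z^2}.
\end{equation}

\begin{thm}[Leaves and root degree]\label{thm:degree}
  In the setting of Theorem~\ref{thm:main}, write
  $\Lambda_n=\Lambda(U_{g_n,n})$ and $D_n=D(U_{g_n,n})$. Then
  $\Lambda_n\to\lambda$ in probability, and $\P(D_n=d)\to p_d$ for every
  $d\ge1$.
\end{thm}

The proof uses two counting lemmas, based on the classical deletion and
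contraction of an edge (see e.g.\ \cite{WL}). In both of them $n\ge2$, the
genus $g$ is arbitrary, and we abbreviate $u_n=\#\cU_{g,n}$.

\begin{lemma}[Loops are rare]\label{lem:loop}
  At most $2d\,u_n/(n-1)$ maps in $\cU_{g,n}$ have root degree $d$ and a
  loop as root edge.
\end{lemma}

\begin{proof}
  Let $\cW$ be the set of two-face maps with $n-1$ edges and $n+1-2g$
  vertices, rooted at a corner $c$ whose face is no longer than the other
  face. Draw a new root edge $e$ from $c$ to a corner $c'$ of the other
  face. If the two faces read $A$ from $c'$ and $B$ from $c$, the new map
  has the single face $eA\bar eB$, so it lies in $\cU_{g,n}$. There are at
  least $n-1$ choices for $c'$, and deleting the root edge recovers the
  two-face map together with $c$ and $c'$. Thus $(n-1)\,\#\cW\le u_n$.

  Now let $m\in\cU_{g,n}$ have root degree $d$, a loop as root edge, and
  face $eA\bar eB$, where $e$ is the root. Neither $A$ nor $B$ is empty,
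  since otherwise the root edge would be incident to a leaf. Deleting the
  loop therefore leaves a connected map with the same vertices and two faces
  $A$ and $B$, one at each end of the loop. So, up to reversing its root
  edge, $m$ comes from the construction above with $c'$ at the same vertex
  as $c$. This vertex has fewer than $d$ corners, so there are at most
  $2d\,\#\cW$ such maps $m$.
\end{proof}

For integers $j,d\ge0$ define (with $0^0=1$, and noting that $S_n(j,0)=0$)
\[
S_n(j,d)=\sum_{m\in\cU_{g,n}:\ D(m)=d}\Lambda(m)^j .
\]

\begin{lemma}\label{lem:rec}
  We have $u_{n-1}\le u_n$. Moreover, with constants depending only on $j$
  and $d$,
  \begin{align}
    S_n(j,d)-S_n(j,d+1)&=S_{n-1}(j,d-1)+O(u_n/n) &&(d\ge1),
    \label{eq:root}\\
    S_{n-1}(j,d)&=S_n(j+1,d)+O(u_n/n) &&(d\ge0).
    \label{eq:leaf}
  \end{align}
\end{lemma}

\begin{proof}
  Take a map in $\cU_{g,n}$ of root degree $d$ whose root edge is not a
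  loop. Contract the root edge, and root the result at the first half-edge
  in the list \eqref{eq:contract}. This is a bijection onto the maps in
  $\cU_{g,n-1}$ of root degree at least $d-1$: the inverse splits off the
  first $d-1$ half-edges of the root vertex. The case $d=1$ shows that
  $u_{n-1}\le u_n$. Since $\Lambda^j$ changes by $O(1/n)$, and loops are
  controlled by Lemma~\ref{lem:loop}, we get
  \[
  S_n(j,d)=\sum_{i\ge d-1}S_{n-1}(j,i)+O(u_n/n).
  \]
  Subtracting the same identity for $d+1$ gives \eqref{eq:root}.

  For \eqref{eq:leaf}, consider the pairs formed by a map $m\in\cU_{g,n}$ of
  root degree $d$ and a leaf that is neither the root vertex nor one of its
  neighbours. Each such $m$ occurs in $2n\Lambda(m)+O(1)$ pairs. Removing
  the leaf and its edge is a bijection onto the pairs formed by a map
  $m'\in\cU_{g,n-1}$ of root degree $d$ and one of its $2n-2-d$ corners away
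  from the root vertex. We sum $\Lambda(m)^j=\Lambda(m')^j+O(1/n)$ over all
  pairs and find
  \[
  2n\,S_n(j+1,d)+O(u_n)=2n\,S_{n-1}(j,d)+O(u_{n-1}).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
  Apply \eqref{eq:leaf} to the right side of \eqref{eq:root}, with $g=g_n$,
  and divide by $u_n$. For $j\ge0$ and $d\ge1$ this gives
  \begin{equation}\label{eq:one}
    \E\big[\Lambda_n^j\big(\ind{D_n=d+1}-\ind{D_n=d}
    +\Lambda_n\ind{D_n=d-1}\big)\big]=O(1/n).
  \end{equation}
  Moving the root one step along the face permutes $\cU_{g_n,n}$ and does
  not change $\Lambda$, and $2n$ such steps visit every half-edge once. We
  may therefore average over the position of the root. In a given map, the
  average of $\ind{D=1}$ is $\Lambda$, and the average of $1/D$ is the
  number of vertices divided by $2n$. Hence
  \begin{equation}\label{eq:two}
    \E\big[\Lambda_n^j\ind{D_n=1}\big]=\E\big[\Lambda_n^{j+1}\big],
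    \qquad
    \E\big[\Lambda_n^j/D_n\big]
    =\frac{n+1-2g_n}{2n}\,\E\big[\Lambda_n^j\big].
  \end{equation}

  Let $(\Lambda_*,D_*)$ be a subsequential limit in distribution of
  $(\Lambda_n,D_n)$ in the compact space $[0,1]\times\{1,2,\dots,\infty\}$,
  and put $\pi_d=\P(D_*=d\mid\Lambda_*)$. With the convention $1/\infty=0$,
  the functions integrated in \eqref{eq:one} and \eqref{eq:two} are
  continuous on this space, so these relations pass to the limit. They hold
  for every $j$, and polynomials are dense in $C[0,1]$, so almost surely
  \[
  \pi_0=0,\qquad \pi_1=\Lambda_*,\qquad
  \pi_{d+1}=\pi_d-\Lambda_*\pi_{d-1}\quad(d\ge1),\qquad
  \sum_{d\ge1}\frac{\pi_d}{d}=\frac{1-2\theta}{2}.
  \]
  The first three relations say that
  \begin{equation}\label{eq:pi}
    \sum_{d\ge1}\pi_dz^{d-1}=\frac{\Lambda_*}{1-z+\Lambda_*z^2}
    \qquad(0\le z<1).
  \end{equation}
  Integrating over $z$, we can write the fourth as
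  \[
  \Phi(\Lambda_*)=\frac{1-2\theta}{2},\qquad\text{where}\quad
  \Phi(x)=\int_0^1\frac{x\,dz}{1-z+xz^2}.
  \]
  The integrand is bounded and strictly increasing in $x\in[0,1]$, so $\Phi$
  is injective. On the other hand, the factorization in \eqref{eq:p} and
  equation \eqref{eq:beta} give
  \[
  \Phi(\lambda)=\frac{\xi(1-\xi)}{1-2\xi}\log\frac{1-\xi}{\xi}
  =\frac{1-\beta^2}{4\beta}\log\frac{1+\beta}{1-\beta}
  =\frac{1-2\theta}{2},
  \]
  which for $\theta=0$ reads $\Phi(1/4)=\int_0^1(2-z)^{-2}dz=1/2$. Thus
  $\Lambda_*=\lambda$ almost surely, and comparing \eqref{eq:pi} with
  \eqref{eq:p} yields $\pi_d=p_d$. As this holds for every subsequential
  limit, the theorem follows.
\end{proof}

\begin{remark}
  The conclusions of Theorem~\ref{thm:degree} are known. For $\theta>0$,
  the law of the root degree is \cite[Theorem~4]{ACCR}, and the density of
  leaves is a case of the theorem on vertex degrees in \cite{JL}. Both were
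  obtained through the bijection of \cite{CFF}.
\end{remark}

\section{The local limit}\label{sec:limit}

\subsection{Contracting a tree}

Let $t$ be a plane tree of height $r\ge1$ with $k$ edges, $d$ of which lead
to a vertex at height $r$. Cut these $d$ edges in the middle and discard the
outer parts. What remains is a tree $t^\circ$ with $k-d$ edges and $d$
\emph{loose} half-edges. We write $t\sqsubset m$ if $t^\circ$ occurs at the
root of the map $m$. This means that the vertices of $t^\circ$ can be
identified with distinct vertices of $m$, each with all its half-edges in
their cyclic order, so that the root goes to the root and edges go to edges.
No condition is put on where the loose half-edges lead, and they may be
paired with each other. Two properties follow from the definition.
\begin{enumerate}
\item[(i)] If $t\sqsubset m$, then $t$ is the plane tree of non-backtracking
  walks of length at most $r$ from the root vertex of $m$. So at most one
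  tree of each height satisfies $t\sqsubset m$, and its occurrence is
  unique.
\item[(ii)] If $t\sqsubset m$, then $B_h(m)=B_h(t)$ for $h\le r-2$, because
  the loose half-edges are all attached at height $r-1$.
\end{enumerate}

\begin{lemma}\label{lem:surgery}
  For $n>k-d$ we have
  $\#\{m\in\cU_{g,n}:t\sqsubset m\}=S_{n-k+d}(0,d)$.
\end{lemma}

\begin{proof}
  Contract the $k-d$ edges of $t^\circ$ in $m$. They form a tree, so none of
  them becomes a loop on the way. The result is a single vertex carrying the
  $d$ loose half-edges in their contour order around $t^\circ$, and we root
  the new map at the first of them. It lies in $\cU_{g,n-k+d}$ and has root
  degree $d$. Conversely, the root vertex of any such map can be replaced by
  $t^\circ$, with the first loose half-edge taking the place of the root.
  This is a sequence of vertex splittings, and the two operations are
  mutually inverse.
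\end{proof}

This surgery comes from \cite[Section~3.1]{ACCR}, where it is formulated for
the event $B_r(m)=t$. We use $t\sqsubset m$ because it makes the
correspondence exact, even when the contracted map has loops or multiple
edges at its root vertex.

\subsection{Recognizing the Galton--Watson tree}

The next computation is standard; for $\xi<1/2$ it appears in
\cite[Section~3.2]{ACCR}.

\begin{prop}\label{prop:GW}
  For $t$ as above, $\P(B_r(\Tinf_\xi)=t)=\lambda^{k-d}p_d$.
\end{prop}

\begin{proof}
  Let $q_h$ be the probability that $T_\xi$ does not reach height $h$. Then
  $q_0=0$ and $q_{h+1}=\xi/(1-(1-\xi)q_h)$, so $q_h$ increases to the
  smallest fixed point $q=\xi/(1-\xi)$. The tree $t$ has $k+1-d$ vertices
  below height $r$, with $k$ children in total. Hence, for $h\ge r$,
  \[
  \P\big(B_r(T_\xi)=t\ \big|\ T_\xi\text{ reaches height }h\big)
  =\xi^{k+1-d}(1-\xi)^k\,\frac{1-q_{h-r}^d}{1-q_h}.
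  \]
  We have $(1-q_{h-r})/(1-q_h)\to1$ as $h\to\infty$: this is clear if $q<1$,
  and if $\xi=1/2$ then $q_h=h/(h+1)$. The right side therefore tends to
  $\xi^{k+1-d}(1-\xi)^k(1+q+\dots+q^{d-1})=\lambda^{k-d}p_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $t$ be as above and take $g=g_n$. By Lemma~\ref{lem:surgery} and $k-d$
  applications of \eqref{eq:leaf},
  \[
  \P(t\sqsubset U_{g_n,n})=\frac{S_{n-k+d}(0,d)}{u_n}
  =\E\big[\Lambda_n^{k-d}\ind{D_n=d}\big]+O(1/n).
  \]
  By Theorem~\ref{thm:degree} this tends to $\lambda^{k-d}p_d$, which is
  $\P(B_r(\Tinf_\xi)=t)$ by Proposition~\ref{prop:GW}.

  Now fix $h\ge1$ and a plane tree $s$ of height $h$. Let $t$ range over the
  plane trees of height $h+2$ with $B_h(t)=s$. The events
  $\{t\sqsubset U_{g_n,n}\}$ are disjoint by (i), and each implies
  $B_h(U_{g_n,n})=s$ by (ii). Fatou's lemma gives
  \[
  \liminf_{n\to\infty}\P\big(B_h(U_{g_n,n})=s\big)
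  \ge\sum_t\P\big(B_{h+2}(\Tinf_\xi)=t\big)
  =\P\big(B_h(\Tinf_\xi)=s\big).
  \]
  The right side sums to $1$ over $s$, so these lower bounds force
  $B_h(U_{g_n,n})$ to converge in distribution to $B_h(\Tinf_\xi)$. This
  holds for every $h$, as required.
\end{proof}

\section{Remarks and a question}

\paragraph{Enumeration.}
The case $d=1$ of the first bijection in the proof of Lemma~\ref{lem:rec}
shows that $\#\cU_{g_n,n-1}/\#\cU_{g_n,n}=\P(D_n=1)$. This ratio therefore
tends to $\lambda=(1-\beta^2)/4$. In \cite{ACCR} this limit is an input to
the proof, and is read off an asymptotic formula for $\#\cU_{g_n,n}$. Our
argument does not recover that finer formula.

\paragraph{The endpoint $\theta=1/2$.}
If $g_n/n\to1/2$, the proof of Theorem~\ref{thm:degree} gives
$\Phi(\Lambda_*)=0$. Then $\Lambda_*=0$, and $\pi_d=0$ for every finite $d$.
The root degree thus tends to infinity in probability, and there is no
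locally finite limit.

\paragraph{Rates.}
For fixed $j$ and $d$, the relations \eqref{eq:one} and \eqref{eq:two} hold
with error $O(1/n)$, but this information is lost when we pass to a
subsequence.

\begin{open}
  Can the argument be made quantitative enough to describe balls of radius
  $o(\log n)$, the range proposed in \cite[Question~2]{ACCR}?
\end{open}

\end{document}
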